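\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\sm[1]{\begin{bsmallmatrix}#1\end{bsmallmatrix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Isogeny degrees over prime degree number fields]{A short proof of Novak's classification of isogeny degrees over prime degree number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

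\begin{abstract}
Novak found the degrees of all cyclic isogenies that non-CM elliptic curves with rational $j$-invariant have over number fields of odd prime degree. We give a short proof of his result which needs no classification of $\ell$-adic Galois images and no computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The modular curve $X_0(n)$ classifies elliptic curves equipped with an \emph{$n$-isogeny}, meaning an isogeny whose kernel is cyclic of order $n$. Its points of a given degree $d>1$ are hard to describe, but much more can be said about those lying above a rational $j$-invariant.

\begin{question}
For which $n$ does some non-CM elliptic curve with rational $j$-invariant admit an $n$-isogeny over a number field of degree $d$?
\end{question}

Following \cite{Novak}, we write $\Psi_\Q(d)$ for the set of these $n$. The work of Mazur \cite{Mazur} and Kenku \cite{Kenku} gives
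$$\Psi_\Q(1)=\{1,2,\ldots,13,15,16,17,18,21,25,37\},$$
and Vukorepa \cite{Vukorepa} showed that quadratic fields add only $20$, $24$, $32$ and $36$. The other prime values of $d$ were settled by Novak \cite{Novak}, whose two theorems we reprove here.

\begin{theorem}[Novak]\label{cubic}
A positive integer $n$ lies in $\Psi_\Q(3)$ exactly when one of the following holds:
\begin{itemize}
\item $n\in\Psi_\Q(1)$;
\item $n=2k$ with $k\in\Psi_\Q(1)$ odd;
\item $n=3k$ with $k\in\Psi_\Q(1)$ and $3\mid k$;
\item $n=28$.
\end{itemize}
\end{theorem}

\begin{theorem}[Novak]\label{large}
For every prime $p>3$,
$$\Psi_\Q(p)=\Psi_\Q(1)\cup\{pk : k\in\Psi_\Q(1),\ p\mid k\}.$$
\end{theorem}

The proof in \cite{Novak} bounds the orders of certain matrix groups and compares the bounds with the classification of $2$-adic and $3$-adic Galois images \cite{RZB,RSZB}. It also uses theorems on the images at larger primes \cite{CN,Greenberg,LT}. The remaining cases are handled in Magma, by factoring modular polynomials and finding the rational points on several curves, one of them by Chabauty's method. Terao \cite{Terao} has since treated all degrees $d$. His full classification assumes a conjecture of Zywina and requires the rational points on $160$ modular curves.

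Our approach is to divide out the largest rational subgroup of the kernel first. Because the degree $p$ is prime, the $p$ conjugates of what is left meet pairwise trivially. This embeds the relevant projective Galois image in $S_p$, and little more is needed to bound the order of the leftover subgroup. It is $p$ if $p>3$, and one of $2,3,4,6,7,14$ if $p=3$.

\begin{remark}
The proof of Theorem \ref{large} uses only textbook facts, and not even Mazur's theorem. For Theorem \ref{cubic} we quote three Diophantine results: the list of rational points on the curves $X_0(n)$, the determination by Elkies and Sutherland of the rational points on one twist of $X_0(49)$, and Fermat's Last Theorem for exponent $3$. The first two also underlie \cite{Novak}, the second by way of \cite[Proposition 3.3]{CN}. All calculations below can be done by hand.
\end{remark}

\section{Projective images of Galois representations}

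Throughout, $p$ is an odd prime and all elliptic curves are non-CM. Two such curves with the same $j$-invariant differ by a quadratic twist, which does not change the Galois action on finite subgroups. We may therefore work with curves defined over $\Q$.

Let $G_K$ be the absolute Galois group of a field $K$. A subgroup is \emph{defined over $K$} if it is $G_K$-stable, and \emph{rational} if it is defined over $\Q$. We write $\rho_{E,m}\colon G_\Q\to\GL_2(\Z/m\Z)$ for the action on $E[m]$. Its determinant is the cyclotomic character $\chi_m$, which is surjective. The \emph{projective mod $m$ image} is the image of $\rho_{E,m}$ modulo scalars.

The next lemma is known (see \cite[Proposition 3.6]{CN} and \cite[\S2]{Novak}). It supplies the degrees $pk$ in both theorems.

\begin{lemma}\label{existence}
If $k\in\Psi_\Q(1)$ and $p\mid k$, then $pk\in\Psi_\Q(p)$.
\end{lemma}

\begin{proof}
Let $C\subset E$ be rational and cyclic of order $k$. The subgroups containing $C$ with index $p$ correspond to the $p+1$ lines in $(E/C)[p]$. All of them are cyclic except $C+E[p]$, which is rational. If the image of $\rho_{E/C,p}$ has an element of order $p$, the other $p$ lines form one orbit, so each is defined over a field of degree $p$. Otherwise one of them is rational, by Maschke's theorem.
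\end{proof}

\subsection{Stars of cyclic subgroups}

\begin{definition}
Let $F/\Q$ be an elliptic curve and let $m>1$. A \emph{$p$-star of order $m$} on $F$ is a $G_\Q$-orbit consisting of $p$ cyclic subgroups of order $m$, any two of which intersect trivially.
\end{definition}

Taking subgroups of its members gives a $p$-star of order $m'$ for every divisor $m'>1$ of $m$. Stars of order $m$ are preserved by quadratic twists and by rational isogenies of degree prime to $m$.

Moving to an isogenous curve is a standard way to trade independent isogenies for cyclic ones, as in \cite[Lemma 7]{Najman}. We use it in the opposite direction.

\begin{proposition}\label{reduction}
Let $n\in\Psi_\Q(p)\setminus\Psi_\Q(1)$. Then there are a factorization $n=km$ and an elliptic curve $F/\Q$ which has both a rational $k$-isogeny and a $p$-star of order $m$.
\end{proposition}

\begin{proof}
Take $E/\Q$ with a cyclic subgroup $C$ of order $n$ defined over a field $K$ of degree $p$. Let $C_0$ be the largest rational subgroup of $C$, and put $k=|C_0|$, $F=E/C_0$ and $D=C/C_0$. The dual of $E\to F$ is a rational $k$-isogeny, and $D$ is cyclic of order $m=n/k>1$.

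Each nonzero subgroup of $D$ is stable under $G_K$ but not under $G_\Q$. As $G_K$ has prime index, the stabilizer of such a subgroup is exactly $G_K$. In particular $D$ has $p$ conjugates. Suppose that $D'=D\cap\sigma D$ is nonzero. Then $D'$ and $\sigma D'$ are subgroups of equal order in the cyclic group $\sigma D$, so they coincide. Hence $\sigma\in G_K$ and $\sigma D=D$.
\end{proof}

\begin{lemma}\label{lastline}
If $F$ has a $p$-star of order $p$, then it has a rational subgroup of order $p$. If $F$ also has a rational $k$-isogeny with $p\nmid k$, then $pk\in\Psi_\Q(1)$.
\end{lemma}

\begin{proof}
The star omits exactly one of the $p+1$ lines in $F[p]$, so that line is rational. For the second claim, add it to the kernel of the $k$-isogeny.
\end{proof}

\begin{lemma}\label{three}
Let $D_1,D_2,D_3$ be distinct members of a $p$-star of order $m$ on $F$, and suppose that $\sigma\in G_\Q$ permutes them by $\pi\in S_3$.
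\begin{enumerate}[label=\textnormal{(\roman*)}]
\item We have $\chi_m(\sigma)=\lambda^2\sgn(\pi)$ for some $\lambda\in(\Z/m\Z)^*$.
\item If $\pi$ is a transposition, then $\rho_{F,m}(\sigma)$ has trace $0$.
\item If $\pi$ is the identity, then $\rho_{F,m}(\sigma)$ is scalar.
\end{enumerate}
In particular, the projective mod $m$ image acts faithfully on the star.
\end{lemma}

\begin{proof}
The group $F[m]$ is the direct sum of any two of the $D_i$. So we can choose generators $e_i$ of $D_i$ with $e_1+e_2+e_3=0$, and every relation among the $e_i$ is a multiple of this one. Write $\sigma e_i=\lambda_ie_{\pi(i)}$. Applying $\sigma$ to the relation shows that the $\lambda_i$ have a common value $\lambda$. Thus $\sigma$ acts as $\lambda$ times the matrix of $\pi$ in the standard two-dimensional representation of $S_3$, and all claims follow.
\end{proof}

\subsection{Primes dividing the order of a star}

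The following proof adapts an argument of Anni \cite[Theorem 4.3]{Anni}, which rests on Serre's description of inertia \cite[\S1]{Serre72}. We use Dickson's theorem that a subgroup of $\PGL_2(\F_\ell)$ of order prime to $\ell$ is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$ (see \cite[\S2.5]{Serre72}).

\begin{proposition}\label{primes}
If $F$ has a $p$-star of prime order $\ell\neq p$, then $\ell\leq7$ and $p=3$.
\end{proposition}

\begin{proof}
Let $H\leq\PGL_2(\F_\ell)$ be the projective mod $\ell$ image. It has an orbit of size $p$, so $p\mid\ell^2-1$. For $\ell\leq 7$ this forces $p=3$. Assume then that $\ell>7$.

If $H$ had an element of order $\ell$, its orbits on lines would have size $1$, $\ell$ or $\ell+1$, and none of these equals $p$. So $\ell\nmid|H|$. The stabilizer in $H$ of a line therefore embeds in $\F_\ell^*$, and $H$ has a cyclic subgroup of odd index $p$. This excludes $A_4$, $S_4$ and $A_5$, so $H$ has a cyclic subgroup of index at most $2$. Any such subgroup is transitive on the star because $p$ is odd, and it has order $p$ because it is abelian and acts faithfully. Hence $H$ is cyclic of order $p$ or dihedral of order $2p$.

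The image in $H$ of an inertia group at $\ell$ is tame, hence cyclic. The determinant maps it onto $\F_\ell^*/\F_\ell^{*2}$, so its order is even, and therefore equal to $2$.

Let $L_0$ be the completed maximal unramified extension of $\Q_\ell$. It has a unique extension of each degree prime to $\ell$, and $F$ becomes semistable over one of degree $1$, $2$, $3$, $4$ or $6$ \cite[\S5.6]{Serre72}. So there is an extension $L/L_0$ of degree $e\in\{2,4,6\}$ such that $F/L$ is semistable and $G_L$ acts on $F[\ell]$ by scalars. Normalize the valuation by $v(L^*)=\Z$.

If the reduction is ordinary or multiplicative, then $G_L$ acts trivially on a nonzero quotient of $F[\ell]$, hence on all of $F[\ell]$. Then $\mu_\ell\subset L$, and $e\geq\ell-1$.

If the reduction is supersingular, then $F[\ell]$ lies in the formal group. By Weierstrass preparation applied to $[\ell](z)/z$, the parameters of its $\ell^2-1$ nonzero points have positive valuations with sum $v(\ell)=e$. Each of these valuations is at least $1/(\ell-1)$, since $[L(F[\ell]):L]$ divides $\ell-1$. So $e\geq\ell+1$.

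Both cases contradict $e\leq6$.
\end{proof}

\section{Isogenies over cubic fields}

We begin with the facts that we quote. The first is part of the classification of rational isogenies, tabulated in \cite[Table 4]{LR} and in the appendix of \cite{GJ}.

\begin{proposition}\label{table}
Let $F/\Q$ be a non-CM elliptic curve with a rational $k$-isogeny. If $k\in\{15,17,21\}$, then $v_2(j(F))$ is negative and odd. If $k=11$ or $k=37$, then the source or the target of the isogeny has $j$-invariant $-11^2$ or $-7\cdot11^3$, respectively.
\end{proposition}

\begin{proposition}[{Elkies and Sutherland, \cite[\S3]{Sutherland}}]\label{ES}
If the projective mod $7$ image of $F/\Q$ is isomorphic to $S_3$, then $j(F)=2268945/128$.
\end{proposition}

We also use the classical parametrizations (see \cite{Maier} or \cite[Table 3]{LR})
\begin{align*}
X_0(5)&:\quad j=1728+(h^2+22h+125)(h^2+4h-1)^2/h,\\
X_0(7)&:\quad j=(h^2+13h+49)(h^2+5h+1)^3/h,\\
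X_0(13)&:\quad j=1728+(h^2+6h+13)f(h)^2/h,
\end{align*}
where $f(h)=h^6+10h^5+46h^4+108h^3+122h^2+38h-1$. Finally, $X_0(3)$ and $X_0(9)$ have coordinates $t$ and $s$ over $\Q$, finite away from the cusps, with the following property. If a $9$-isogeny with coordinate $s$ factors into $3$-isogenies as $\psi\circ\phi$, then
\begin{equation}\label{degeneracy}
t(\phi)=s^3,\qquad t(\psi)=\frac{(s+6)^3}{s^2+3s+9}.
\end{equation}
In the notation of \cite{Maier}, $t=t_3+27$ and $s=t_9+3$.

\subsection{Restrictions from the determinant}

\begin{lemma}\label{det}
Suppose that $F$ has a $3$-star of order $m$ and a rational $k$-isogeny.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item None of $5,8,12,21,28$ divides $m$.
\item If $m$ is even, then $k$ is odd.
\item If $m\in\{4,6\}$, then $\Q(\sqrt{j(F)-1728})=\Q(\mu_m)$ and $k\notin\{15,17,21\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{three}(i), every unit modulo $m$ is plus or minus a square. This property passes to divisors of $m$, and it fails for the five listed moduli.

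(ii) The three points of order $2$ are conjugate, so none is rational.

(iii) Here $\lambda^2=1$, so $\chi_m$ is the sign of the action on the star. This is also the sign of the action on the points of order $2$, which cuts out $\Q(\sqrt{\Delta_F})$. The identity $j-1728=c_6^2/\Delta$ gives the equality of fields. So $j(F)-1728$ is $-1$ or $-3$ times a square, and its $2$-adic valuation is even. Now apply Proposition \ref{table}.
\end{proof}

Square classes of discriminants are put to similar use in \cite{GNT} and \cite{GJ}, and in \cite{Novak} for $n=52$.

\subsection{Stars of order four}

\begin{lemma}\label{descent}
For $a\in\{3,11\}$, the only affine rational point on the curve $y^2=x(x^2-2ax+a^2+4)$ is $(0,0)$.
\end{lemma}

\begin{proof}
We use descent by $2$-isogeny \cite[Chapter III]{ST}. The isogenous curve is $y^2=x(x^2+4ax-16)$, and the rank $r$ satisfies $2^{r+2}=|A|\,|A'|$, where $A,A'\leq\Q^*/\Q^{*2}$ are the images of the two descent maps $(x,y)\mapsto x$.

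On the first curve $x\geq0$ and $a^2+4\in\{13,5^3\}$, so $|A|\leq2$. For the second, $A'\subseteq\{\pm1,\pm2\}$. If $\nu=v_2(x)$ is odd, then $x(x^2+4ax-16)$ has valuation $3\nu$ for $\nu\leq1$ and $\nu+4$ for $\nu\geq3$, so it is not a square. Thus $A'\subseteq\{\pm1\}$ and $r=0$.

The first curve has good reduction at $3$, with $4$ points for $a=3$ and $2$ points for $a=11$. So its torsion subgroup has order dividing $4$. The only rational point of order $2$ is $(0,0)$, and it is not a double because $a^2+4$ is not a square.
\end{proof}

\begin{proposition}\label{four}
If $F$ has a $3$-star of order $4$ and a rational $k$-isogeny, then $k\in\{1,3,7,9\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{det}, $1728-j(F)$ is a nonzero square, and $k$ is an odd element of $\Psi_\Q(1)$ other than $15$, $17$ and $21$. It remains to exclude rational isogenies of degrees $5$, $13$, $37$ and $11$.

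In degrees $5$ and $13$, putting $x=-h$ in the parametrization gives a rational point with $y\neq0$ on the curve of Lemma \ref{descent}, with $a=11$ and $a=3$ respectively. There is no such point.

In the other two cases we may replace $F$ by the target of the isogeny or by a twist, and use Proposition \ref{table}. In degree $37$ we get $1728-j(F)=5\cdot47^2$, which is not a square. In degree $11$ we may take $F$ to be
$$y^2+xy=x^3+x^2-2x-7,$$
which has $j=-11^2$ and $\Delta=-11^4$. This curve has two points over $\F_3$, so a Frobenius element $\sigma$ at $3$ has trace $2$. But $\chi_4(\sigma)=-1$, so by Lemma \ref{three} it acts on the star as a transposition and has trace $0$ modulo $4$, a contradiction.
\end{proof}

\subsection{Stars of odd order}

\begin{proposition}\label{nine}
There is no $3$-star of order $9$.
\end{proposition}

\begin{proof}
Let $D$ belong to such a star on $F$, and let $K$ be the cubic field over which $D$ is defined. By Lemma \ref{lastline} there is a rational subgroup $T\neq3D$ of order $3$. Consider the $3$-isogenies
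$$F/T\xrightarrow{\ \phi_1\ }F\xrightarrow{\ \phi_2\ }F/3D\xrightarrow{\ \phi_3\ }F/D,$$
where $\phi_1$ is dual to the quotient map. Both $\phi_2\circ\phi_1$ and $\phi_3\circ\phi_2$ are cyclic and defined over $K$. By \eqref{degeneracy}, their coordinates $s,s'\in K$ satisfy
$$d:=s^3=t(\phi_1)\in\Q,\qquad \frac{(s+6)^3}{s^2+3s+9}=t(\phi_2)=s'^3.$$
Since $\Aut(F)=\{\pm1\}$, the three conjugates of $3D$ give distinct points of $X_0(3)$. So $t(\phi_2)\notin\Q$, and hence $K=\Q(s)$.

It follows that $s^2+3s+9=(d-27)/(s-3)$ is a cube in $K^*$. Its norm is $(d-27)^2$, so $d-27$ is a rational cube. Therefore
$$s-3=(u+vs+ws^2)^3\quad\text{for some }u,v,w\in\Q.$$
Put $q=u^2+vwd$. Comparing the coefficients of $1$ and $s^2$ gives
$$u^3+v^3d+w^3d^2+6u(q-u^2)=-3,\qquad wq=-uv^2.$$
The second equation yields $uv^3d=-q(q-u^2)$ and $qw^3d^2=-u(q-u^2)^2$. Multiplying the first by $uq$ and substituting, we find
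\begin{align*}
-3uq&=u^4q-q^2(q-u^2)-u^2(q-u^2)^2+6u^2q(q-u^2)\\
&=(3uq)^2-(q+u^2)^3.
\end{align*}
So $(x,y)=(q+u^2,3uq)$ satisfies $y^2+y=x^3$.

Write $y=a/b$ in lowest terms. Then $ab(a+b)=(bx)^3$. If $x\neq0$, the pairwise coprime integers $a$, $b$ and $a+b$ are nonzero cubes, contrary to Fermat's Last Theorem for exponent $3$. So $q=-u^2$ and $-3u^3=y\in\{0,-1\}$. This forces $u=q=0$, and then $vw=0$. But now $s-3=(vs+ws^2)^3$ is rational, a contradiction.
\end{proof}

\begin{proposition}\label{seven}
If $F$ has a $3$-star of order $7$, then it has no $3$-star of order $49$ and no rational $k$-isogeny with $k>1$.
\end{proposition}

\begin{proof}
By Lemma \ref{three}, the projective mod $7$ image is a transitive subgroup of $S_3$, and it contains an odd permutation because $\chi_7$ takes non-square values. So it is $S_3$, and $j(F)=2268945/128$ by Proposition \ref{ES}.

Over $\Q_2$ the curve $F$ is therefore a quadratic twist of a Tate curve, and a Frobenius element at $2$ acts on $F[49]$ as $\pm\sm{2&*\\0&1}$. Its sixth power is not scalar, since $2^6\not\equiv1\pmod{49}$. By Lemma \ref{three}(iii) there is no $3$-star of order $49$.

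Now let $F\to F'$ be a rational $k$-isogeny. A subgroup of $\PGL_2(\F_7)$ of order $6$ which fixes a line is cyclic, so $7\nmid k$. Then $F'$ also has a $3$-star of order $7$, so $j(F')=j(F)$. As $F$ is non-CM, this forces $k=1$.
\end{proof}

\subsection{The list of degrees}

\begin{proof}[Proof of Theorem \ref{cubic}]
Let $n\in\Psi_\Q(3)\setminus\Psi_\Q(1)$, and write $n=km$ as in Proposition \ref{reduction}. By Proposition \ref{primes}, no prime above $7$ divides $m$. By Lemma \ref{det}(i) and Propositions \ref{nine} and \ref{seven}, none of $5,8,9,12,21,28,49$ divides $m$. So $m\in\{2,3,4,6,7,14\}$.
\begin{itemize}
\item \textbf{Case $m=2$.} Here $n=2k$ with $k$ odd, by Lemma \ref{det}(ii).
\item \textbf{Case $m=3$.} Here $n=3k$ with $3\mid k$, by Lemma \ref{lastline}.
\item \textbf{Case $m=4$.} Proposition \ref{four} leaves $n=28$ and $n=36=3\cdot12$.
\item \textbf{Case $m=6$.} Again $k$ is odd. If $3\nmid k$, then $3k\in\Psi_\Q(1)$ by Lemma \ref{lastline}, and $n=2\cdot3k$. If $3\mid k$, then $k\in\{3,9\}$ by Lemma \ref{det}(iii), which leaves $n=54=3\cdot18$.
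\item \textbf{Case $m\in\{7,14\}$.} Proposition \ref{seven} gives $k=1$, which leaves $n=2\cdot7$.
\end{itemize}
In each case $n$ is on the list.

Conversely, the elements of $\Psi_\Q(1)$ occur by base change, and the degrees $3k$ occur by Lemma \ref{existence}. The degrees $2k$ occur because every elliptic curve over $\Q$ has a point of order $2$ over some cubic field.

For $n=28$ we use $j=351/4$, as in \cite{Novak}; this value appears earlier in \cite{BGRW}. It is the image of $h=-4$ on $X_0(7)$, so we need only a $4$-isogeny over a cubic field. The curve $y^2=x(x^2+ux+16)$ has $j$-invariant $(u^2-48)^3/(u^2-64)$. Its two points with $x=4$ double to $(0,0)$, so they generate a cyclic subgroup of order $4$ defined over $\Q(u)$. The identity
$$4(u^2-48)^3-351(u^2-64)=(2u^3-63u)^2-(18u^2-648)^2$$
shows that any root $u$ of $2u^3+18u^2-63u-648$ has $u^2\neq64$ and gives $j=351/4$. Some such root lies in a cubic field, so $28\in\Psi_\Q(3)$.
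\end{proof}

\section{Isogenies over fields of prime degree $p>3$}

The matrix calculation in the next proof is the one behind Serre's lifting lemma \cite[Chapter IV, \S3.4]{Serre68}.

\begin{lemma}\label{psquare}
For $p>3$ there is no $p$-star of order $p^2$.
\end{lemma}

\begin{proof}
Suppose that $F$ has one. Some $g$ in the image of $\rho_{F,p^2}$ acts on it as a $p$-cycle. After raising $g$ to a power prime to $p$, we may assume that its order is a power of $p$. Then $g$ is unipotent modulo $p$ and moves a line of $F[p]$, so $g=I+N$ with $N^2\equiv0$ and $N\not\equiv0\pmod p$. Since $N^4\equiv0\pmod{p^2}$ and $p\geq5$, the binomial theorem gives
$$g^p\equiv I+pN\pmod{p^2}.$$
This matrix is not scalar, yet it fixes every member of the star. That contradicts Lemma \ref{three}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
The listed degrees occur by base change and Lemma \ref{existence}. Conversely, let $n\in\Psi_\Q(p)\setminus\Psi_\Q(1)$, and write $n=km$ as in Proposition \ref{reduction}. By Proposition \ref{primes}, $m$ is a power of $p$, and by Lemma \ref{psquare}, $m=p$. Since $pk\notin\Psi_\Q(1)$, Lemma \ref{lastline} shows that $p\mid k$.
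\end{proof}

\end{document}
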